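\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=0.8in,bottom=0.8in,left=0.8in,right=0.8in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[assumption]{Remark}
\newtheorem{lemma}[assumption]{Lemma}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{corollary}[assumption]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Cp}{C_{\mathrm{pol}}}
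\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks[4]

\begin{document}
\title{The sharp long-time error of the splitting SAV scheme and an explicit
bias-free scheme for the kinetic Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study explicit approximations of the invariant measure of the kinetic Langevin
dynamics with a non-convex, possibly superquadratic potential. For their splitting
scalar auxiliary variable (SSAV) scheme, Dai, Jiang and Wang bounded the error at time
$t$ by $C_1e^{-\lambda t}+C_2(1+t^l)h$, with an unspecified exponent $l$. We show that
the optimal exponent is $l=1$ and compute the coefficient of $ht$. In particular, that
scheme does not in general converge uniformly in time. We then construct an explicit
scheme for which the second term is absent. It preserves the Gibbs measure and
converges to it exponentially fast in weighted total variation, with constants
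independent of the stepsize $h\in(0,1]$. The scheme has weak order two uniformly in
time. For anisotropic noise, when no Gibbs formula is available, its bias is
$\mathcal O(h^2)$ in weighted total variation.

\medskip\noindent
\textbf{AMS subject classifications:} 60H35, 65C30, 60J22.

\noindent
\textbf{Key Words:} kinetic Langevin dynamics; explicit scheme; scalar auxiliary
variable; sharp weak error; geometric ergodicity; sampling
\end{abstract}

\section{Introduction}

The subject of this paper is the long-time simulation of the kinetic Langevin dynamics
\begin{equation}\label{sde}
\dd v(t)=-\kappa\nabla\Phi(u(t))\,\dd t-\gamma v(t)\,\dd t+\Gamma\,\dd W_t,
\qquad \dd u(t)=v(t)\,\dd t,
\end{equation}
where $\Phi\colon\R^m\to\R$ is a potential, $\kappa,\gamma>0$,
$\Gamma\in\R^{m\times m}$ is invertible and $W$ is a standard Brownian motion in $\R^m$.
For dissipative potentials there is a unique invariant measure $\mu$. We speak of the
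\emph{equilibrium case} when $\Gamma\Gamma^*=2\gamma\vartheta I$ for some $\vartheta>0$.
Then $\mu$ is the Gibbs measure with density proportional to
$\exp(-(|v|^2/2+\kappa\Phi(u))/\vartheta)$, and the choice $\vartheta=\kappa$ turns
\eqref{sde} into a sampler for $e^{-\Phi}$.

If $\nabla\Phi$ grows superlinearly, standard explicit methods can be unstable.
Long-time results were therefore first obtained for implicit methods
\cite{Talay,MSH}; see also \cite{CDHZ}. Building on the scalar auxiliary variable (SAV)
approach of \cite{SXY}, Dai, Jiang and Wang \cite{DJW} introduced the explicit SSAV
scheme $\{Y_n\}$. For $\varphi\in C^2$ with polynomially growing derivatives they proved
\cite[Theorem 5.6]{DJW}
\begin{equation}\label{old}
|\E\varphi(Y_N)-\mu(\varphi)|\le C_1e^{-\lambda t_N}+C_2(1+t_N^{\,l})h,
\qquad t_N=Nh,
\end{equation}
for some $l\ge0$. Two later works remove the growth in time by changing the method.
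Jin \cite{Jin} made the auxiliary variable dissipative and obtained the bound
$C(e^{-\lambda t_N}+h)$. Chen, Chen, Hong and Tretyakov \cite{CCHT} applied explicit
conformal symplectic integrators to a mollified potential and obtained
$C(e^{-\lambda t_N}+h^2)$, the best bound of this type known to us. Their result concerns
the equilibrium case, smooth test functions, small stepsizes, and potentials comparable
at infinity to a power of $|u|$.

A Metropolis correction removes the bias in the equilibrium case \cite{Hor,BV1}, but for
superquadratic potentials it may destroy geometric ergodicity \cite{RT,LBBG}.
Bou-Rabee and Vanden-Eijnden \cite{BV2} point out that rejections at high energy obstruct
the mixing of Metropolized Langevin integrators, and leave their convergence rate open.
In the overdamped setting, exponential convergence holds up to a remainder that is
exponentially small in the stepsize \cite{BH}.

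We prove two results. The first determines the long-time error of the SSAV scheme
itself (Theorem \ref{thm:ssav}). There is $s_0>0$ such that \eqref{old} holds with $l=1$
for $ht_N\le s_0$, and for all $N$ if $\varphi$ is bounded. In the equilibrium case,
for $\varphi\in C^3$ with polynomially growing derivatives and $ht_N\le s_0$,
\begin{equation}\label{intro1}
\E\varphi(Y_N)-\mu(\varphi)=\mu(\Delta r)\operatorname{Cov}_\mu(r,\varphi)\,ht_N
+\mathcal O\big(e^{-\lambda t_N}+h\sqrt{1+t_N}+h^2t_N^2\big),
\end{equation}
where $r$ is the function that the auxiliary variable is meant to track. Hence no
exponent $l<1$ is admissible in general. We also show that the restriction on $ht_N$
cannot be dropped for unbounded $\varphi$, and that the scheme may have no invariant
measure.

A uniform bound thus requires a different method. Our second result
(Theorem \ref{thm:main}) provides an explicit scheme $\{Z_n\}$ such that, in the
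equilibrium case,
\begin{equation}\label{intro2}
|\E\varphi(Z_N)-\mu(\varphi)|\le Ce^{-\lambda t_N}
\qquad\text{for all } N \text{ and all } h\in(0,1].
\end{equation}
Here $\varphi$ is any measurable function of polynomial growth, and $C,\lambda$ do not
depend on $h$. This is \eqref{old} with $C_2=0$, under weaker hypotheses than those of
\cite{DJW,Jin,CCHT}. For general $\Gamma$ one adds $Ch^2$ to the right side. The scheme
also approximates the law of \eqref{sde} with weak order two uniformly in time, as do the
methods of \cite{CCHT} for their class of potentials.

Both building blocks of the scheme are known. One is the Metropolized Verlet step with
velocity reversal \cite{Hor,BV1}. The other is a radial Metropolis update, introduced by
Kennedy and Yu to make Hamiltonian Monte Carlo geometrically ergodic at a fixed choice of
its parameters, and developed by Ostmeyer \cite{Ost}. We switch the radial update on only
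above an energy level that grows as $h\to0$. The main work is to show that the resulting
chain is consistent with \eqref{sde} and satisfies drift and minorization conditions
uniformly in $h$.

Section \ref{sec:pre} fixes the assumptions and describes the two schemes.
Section \ref{sec:energy} collects the estimates common to both.
Section \ref{sec:ssav} treats the SSAV scheme. Section \ref{sec:inv} treats the new
scheme and compares computational costs.

\section{Preliminaries and the schemes}\label{sec:pre}

Write $x=(v,u)\in\R^{2m}$, $t_n=nh$ with $h\in(0,1]$, and, for a constant $C_H$,
\[
U(u):=\kappa\Phi(u)+C_H,\qquad H(x):=\tfrac12|v|^2+U(u).
\]
The following assumption is in force throughout.

\begin{assumption}\label{ass}
The matrix $\Gamma$ is invertible. The function $U$ is smooth, and $U$ and all its
derivatives grow at most polynomially. There are $\alpha,\beta_0>0$ and $\beta\in(0,1]$ with
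\begin{equation}\label{diss}
U(u)\ge1+\alpha|u|^2,\qquad \la u,\nabla U(u)\ra\ge\beta U(u)-\beta_0,\qquad u\in\R^m.
\end{equation}
\end{assumption}

The conditions on $U$ follow from Assumptions 2.3 and 5.2 of \cite{DJW} and the growth
condition in Assumption 5.4 there. The rest of that last assumption is not needed.
Invertibility of $\Gamma$ is required by the ergodic theorem of \cite{MSH} that is used in
\cite{DJW}. Potentials such as $u_1^2u_2^2+|u|^2$, which are not comparable to a power of
$|u|$, are allowed.

The letters $C,c,\lambda$ denote positive constants and $K$ a positive integer. They may
change from line to line and may depend on the coefficients and on integer parameters
$j,k,p$, but never on $h$ or on time. Since $c(1+|x|^2)\le H(x)\le C(1+|x|)^K$, polynomial
growth can be measured by
\[
\|f\|_{j,k}:=\max_{|\iota|\le j}\,\sup_x\,|\partial^\iota f(x)|\,H(x)^{-k}.
\]
Let $\Cp^j$ be the set of $f\in C^j$ with $\|f\|_{j,k}<\infty$ for some $k$. For $j=0$ we
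only require measurability. We write $\|\cdot\|_{p}$ for the $L^p(\Omega)$ norm,
$\|\Gamma\|^2=\operatorname{tr}(\Gamma\Gamma^*)$, and $\cF_n$ for the information at time
$t_n$. The solution of \eqref{sde} from $x$ is $X^x(t)$. Its semigroup is $P_t$ and its
generator is $\cL=\mathcal A+\mathcal B$, where
\[
\mathcal A=\la v,\nabla_u\ra-\la\nabla U,\nabla_v\ra,\qquad
\mathcal B=-\gamma\la v,\nabla_v\ra+\tfrac12\operatorname{tr}(\Gamma\Gamma^*D_v^2).
\]
The kernel $\sO_h=e^{h\mathcal B}$ is the Ornstein--Uhlenbeck step
\[
(v,u)\mapsto(e^{-\gamma h}v+\zeta,u),\qquad \zeta\sim\mathbf N(0,\Sigma_h),\qquad
\Sigma_h=\tfrac{1-e^{-2\gamma h}}{2\gamma}\Gamma\Gamma^*.
\]
In a product of kernels, the leftmost step is performed first.

\subsection{The SSAV scheme}

Let $r(u):=(U(u)-\alpha|u|^2)^{1/2}\ge1$. This function is smooth, its derivatives grow
polynomially, and $\nabla U=2\alpha u+2r\nabla r$. The scheme of \cite{DJW} starts from
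$Y_0=x_0\in\R^{2m}$ and $\rho_0=r(u_0)$, and defines $Y_n=(v_n,u_n)$ and $\rho_n$ by
\begin{equation}\label{ssav}
\left\{\begin{aligned}
v_n^{\vartriangle}&=v_n-\alpha h(u_n+u_{n+1})-h(\rho_n+\rho_{n+1})\nabla r(u_n),\\
u_{n+1}&=u_n+\tfrac h2(v_n+v_n^{\vartriangle}),\\
\rho_{n+1}&=\rho_n+\la\nabla r(u_n),u_{n+1}-u_n\ra,\\
v_{n+1}&=e^{-\gamma h}v_n^{\vartriangle}+\zeta_{n+1},\qquad
\zeta_{n+1}=\textstyle\int_{t_n}^{t_{n+1}}e^{-\gamma(t_{n+1}-s)}\Gamma\,\dd W_s.
\end{aligned}\right.
\end{equation}
With $Q_n=\nabla r(u_n)$, the first three lines reduce to the explicitly solvable system
\begin{equation}\label{solve}
\big((2+\alpha h^2)I+h^2Q_nQ_n^*\big)(u_{n+1}-u_n)=2h(v_n-\alpha hu_n-h\rho_nQ_n).
\end{equation}
Put $\cH_n:=\frac12|v_n|^2+\alpha|u_n|^2+\rho_n^2$. Taking the inner product of the first
line of \eqref{ssav} with $\frac12(v_n+v_n^\vartriangle)$ gives the energy identity of
\cite{DJW},
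\begin{equation}\label{energy}
\tfrac12|v_n^\vartriangle|^2+\alpha|u_{n+1}|^2+\rho_{n+1}^2=\cH_n.
\end{equation}

\subsection{The adjusted scheme}

Fix $q\ge2$ such that $|D^jU(u)|\le C(1+|u|)^q$ for $j=1,2,3$. Fix any $R_0>0$ and set
\[
R_h:=R_0h^{-1/q},\qquad \vartheta:=\|\Gamma\|^2/(2\gamma m).
\]
In the equilibrium case this agrees with the earlier meaning of $\vartheta$.
The Verlet map $\Psi_h(v,u)=(v',u')$ is given by
\begin{equation}\label{verlet}
w=v-\tfrac h2\nabla U(u),\qquad u'=u+hw,\qquad v'=w-\tfrac h2\nabla U(u').
\end{equation}
It preserves volume, and $\Psi_h^{-1}=\Psi_{-h}=S\Psi_hS$, where $S(v,u)=(-v,u)$. We define
two kernels.
\begin{itemize}
\item \emph{The Verlet step $\sV_h$.} Move from $x$ to $\Psi_hx$ with probability
$1\wedge e^{-(H(\Psi_hx)-H(x))/\vartheta}$, and otherwise to $Sx$.
\item \emph{The dilation step $\sD_h$.} Draw $s$ uniformly from $\{\frac12,1,2\}$. If
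$H(x)\vee H(sx)>R_h$, move to $sx$ with probability
$1\wedge s^{2m}e^{-(H(sx)-H(x))/\vartheta}$. In all other cases stay at $x$.
\end{itemize}
The adjusted scheme $\{Z_n\}$ is the Markov chain with kernel
\begin{equation}\label{scheme}
\sQ_h:=\sO_{h/2}\,\sD_h\,\sV_h\,\sO_{h/2}.
\end{equation}
If stored values are reused, a step costs at most two evaluations of $U$ and one of
$\nabla U$. One further gradient is needed after an accepted dilation.

\begin{proposition}\label{prop:gibbs}
In the equilibrium case, $\sQ_h$ preserves the Gibbs measure for every $h$.
\end{proposition}
\noindent\textbf{Proof:}
Let $\pi\propto e^{-H/\vartheta}$. The step $\sO_{h/2}$ preserves $\pi$. The step $\sV_h$ is
a Metropolis step for the volume-preserving involution $S\Psi_h$, followed by $S$, and
$\pi\circ S=\pi$. For $\sD_h$, the probability flow from $\dd x$ to its image under
$x\mapsto2x$ and the reverse flow both equal
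$\frac13\one_{\{H(x)\vee H(2x)>R_h\}}\min\{\pi(x),4^m\pi(2x)\}\,\dd x$. \qed

\medskip
We use Harris' theorem in the following form.

\begin{lemma}\label{lem:harris}
Let $h\in(0,1]$, $k\in\mathbb N$, and let $\sQ$ be a Markov kernel on $\R^{2m}$ such that
\begin{itemize}
\item[(i)] $\sQ^nH^k\le C_0(e^{-c_0t_n}H^k+1)$ for all $n\ge0$, where $C_0,c_0>0$;
\item[(ii)] for each $R>0$ there are $\epsilon_R>0$ and a probability measure $\nu_R$ with
$\sQ^{\lceil1/h\rceil}(x,\cdot)\ge\epsilon_R\nu_R$ for $|x|\le R$.
\end{itemize}
Then $\sQ$ has a unique invariant probability measure $\nu$, and
$\|\sQ^nf-\nu(f)\|_{0,k}\le Ce^{-\lambda t_n}\|f\|_{0,k}$. The constants $C,\lambda$ depend
only on $H,k,C_0,c_0$ and $(\epsilon_R)_{R>0}$.
\end{lemma}
\noindent\textbf{Proof:}
By \cite[Theorems 1.2 and 1.3]{HM}, suppose a kernel $\mathsf P$ satisfies
$\mathsf PV\le\frac12V+C_0$ with $V\ge1$, and is minorized by $\epsilon$ times a probability
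measure on $\{V\le5C_0\}$. Then it has a unique invariant probability measure and converges
to it geometrically in the $V$-weighted supremum norm, with constants depending only on
$C_0$ and $\epsilon$. Apply this to $V=H^k$ and $\mathsf P=\sQ^{j\lceil1/h\rceil}$, where
$C_0e^{-c_0j}\le\frac12$. By uniqueness, the invariant measure of $\mathsf P$ is
$\sQ$-invariant. Intermediate values of $n$ are covered by $\sQ^nH^k\le2C_0H^k$. \qed

\section{Energy estimates and regularity}\label{sec:energy}

For $0<\varepsilon\le\sqrt{\alpha/2}$ let $\Theta:=H+\varepsilon\la u,v\ra$. Since
$\sqrt{2\alpha}\,|u||v|\le\frac12|v|^2+\alpha|u|^2$, we have
\begin{equation}\label{equiv}
|\Theta-H|\le\tfrac{\varepsilon}{\sqrt{2\alpha}}H\le\tfrac12H.
\end{equation}

\subsection{The exact dynamics}

Estimates of the following kind go back to \cite{MSH,Talay}. We give a proof that needs
only Assumption \ref{ass}. It uses a shift of paths as in Guillin and Wang \cite{GW}.

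\begin{proposition}\label{prop:exact}
Equation \eqref{sde} has a unique global solution, and
$P_tH^k\le C(e^{-ct}H^k+1)$ for $k\in\mathbb N$. There is a unique invariant probability
measure $\mu$, and its density $\pi$ is a Schwartz function. For $j,k\ge0$ there are
$C,K,\lambda$ such that
\begin{equation}\label{decay}
\|P_tf-\mu(f)\|_{j,K}\le Ce^{-\lambda t}\|f\|_{j,k},\qquad t\ge0.
\end{equation}
\end{proposition}
\noindent\textbf{Proof:}
For small $\varepsilon$, \eqref{diss} gives
\[
\cL\Theta=-\gamma|v|^2+\tfrac12\|\Gamma\|^2
+\varepsilon\big(|v|^2-\la u,\nabla U\ra-\gamma\la u,v\ra\big)\le-c\Theta+C.
\]
As $|\nabla_v\Theta|^2\le C\Theta$, it follows that $\cL\Theta^k\le-c\Theta^k+C$. This
proves non-explosion and the moment bound.

For $\xi\in\R^{2m}$ let $\eta\colon[0,1]\to\R^m$ be the cubic polynomial for which
$\bar\eta=(\dot\eta,\eta)$ satisfies either
\[
\text{(I)}\quad\bar\eta_0=\xi,\ \bar\eta_1=0,\qquad\text{or}\qquad
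\text{(II)}\quad\bar\eta_0=0,\ \bar\eta_1=\xi.
\]
It is linear in $\xi$. With $X^x(t)=(v(t),u(t))$ put
\begin{gather*}
b_t=\Gamma^{-1}\big(\ddot\eta_t+\gamma\dot\eta_t+\nabla U(u(t)+\eta_t)-\nabla U(u(t))\big),\\
M_t(\xi)=\exp\Big(-\int_0^t\la b_s,\dd W_s\ra-\frac12\int_0^t|b_s|^2\,\dd s\Big).
\end{gather*}
The process $X^x+\bar\eta$ solves \eqref{sde} driven by $\tilde W=W+\int b\,\dd s$. Apply
Girsanov's theorem up to the exit time from a large ball. Non-explosion lets us remove the
stopping, so $M$ is a martingale and
\begin{equation}\label{shift}
P_tf(x+\bar\eta_0)=\E\big[f(X^x(t)+\bar\eta_t)M_t(\xi)\big],\qquad t\in[0,1].
\end{equation}
Since $b$ is $C^1$ in time, integration by parts gives a version of $M_t(\xi)$ that is
positive and smooth in $\xi$.

For $|\iota|\ge1$, the derivative $\partial_\xi^\iota\log M_t$ equals
$-\int_0^t\la\partial_\xi^\iota b,\dd\tilde W\ra$ plus time integrals of products of
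derivatives of $b$. For $|\xi|\le2$ all these integrands are bounded by $CH(X^x+\bar\eta)^K$.
Under $M_1(\xi)\,\dd\PP$, the process $\tilde W$ is a Brownian motion and $X^x+\bar\eta$ has
the law of $X^{x+\bar\eta_0}$. The moment bound therefore gives
$\E[H(X^x(t))^k|\partial_\xi^\iota M_t(\xi)|]\le CH(x)^K$ for $|\xi|\le2$. By the Sobolev
embedding $W^{2m+1,1}\subset C$ in the variable $\xi$,
\begin{equation}\label{Mbound}
\E\Big[H(X^x(t))^k\sup_{|\xi|\le1}|\partial_\xi^\iota M_t(\xi)|\Big]\le CH(x)^K,
\qquad t\in[0,1].
\end{equation}
So \eqref{shift} may be differentiated in $\xi$. Choice (I) yields
\begin{equation}\label{smooth}
\|P_tf\|_{j,K}\le C\|f\|_{j,k}\quad(t\le1),\qquad\|P_1f\|_{j,K}\le C\|f\|_{0,k}.
\end{equation}
With $x=0$ it also yields, for $|\xi|\le R$ and Borel sets $A$,
\[
P_1(\xi,A)\ge\E\Big[\one_A(X^0(1))\min_{|\xi'|\le R}M_1(\xi')\Big].
\]
Hence Lemma \ref{lem:harris} applies to $P_1$. It gives $\mu$, which has all moments, and
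$\|P_tf-\mu(f)\|_{0,k}\le Ce^{-\lambda t}\|f\|_{0,k}$. For $t\ge1$ write
$P_tf-\mu(f)=P_1(P_{t-1}f-\mu(f))$. Then \eqref{decay} follows from \eqref{smooth}.

Finally, apply (II) to $f(\cdot-\xi)$ with $f\in C_c^\infty$ and integrate in $x$:
\[
\mu(f(\cdot-\xi))=\int\E[f(X^x(1))M_1(\xi)]\,\mu(\dd x).
\]
By \eqref{Mbound}, $|\mu(\partial^\iota f)|\le C\|f\|_{0,k}$ for all $\iota,k$. Thus every
distributional derivative of $\mu$ is a measure whose total variation integrates every
$H^k$. By Sobolev embedding on unit balls, $\mu$ has a Schwartz density. \qed

\subsection{A discrete Lyapunov inequality}

Let $\zeta\sim\mathbf N(0,\Sigma_h)$ with $h\le1$, and let $A\ge\frac18$ and $|y|^2\le CA$.
The binomial formula gives
\begin{equation}\label{binom}
\E\big(A+\la y,\zeta\ra+\tfrac12|\zeta|^2\big)^k\le A^k+ChA^{k-1},\qquad k\in\mathbb N.
\end{equation}
The next lemma applies to any nearly conservative step followed by $\sO_h$.

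\begin{lemma}\label{lem:lyap}
For every sufficiently small $\varepsilon>0$ there is $\delta>0$ with the following
property. Let $h\le\delta$, $V\ge\frac14+\alpha|u|^2$ and $V'\ge\frac14+\alpha|u'|^2$. Put
$E=\frac12|v|^2+V$ and $E'=\frac12|v'|^2+V'$, and suppose that
\begin{equation}\label{hyp}
\begin{gathered}
E'\le(1+\delta h)E,\qquad|v'-v|^2+|u'-u|^2\le\delta E,\\
\la u',v'\ra-\la u,v\ra\le h\big(|v|^2-\tfrac\beta9V+2\beta_0+\delta E\big).
\end{gathered}
\end{equation}
Then, with $v^+=e^{-\gamma h}v'+\zeta$ and for every $k\in\mathbb N$,
\[
\E\big(\tfrac12|v^+|^2+V'+\varepsilon\la u',v^+\ra\big)^k
\le(1-ch)\big(E+\varepsilon\la u,v\ra\big)^k+Ch.
\]
\end{lemma}
\noindent\textbf{Proof:}
Let $A_0=E+\varepsilon\la u,v\ra$, and let $A$ be the value of
$\frac12|v^+|^2+V'+\varepsilon\la u',v^+\ra$ at $\zeta=0$. For $\gamma h\le\frac12$,
\begin{align*}
A&=E'+\varepsilon\la u',v'\ra-\tfrac12(1-e^{-2\gamma h})|v'|^2
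-\varepsilon(1-e^{-\gamma h})\la u',v'\ra\\
&\le E'+\varepsilon\la u',v'\ra-\tfrac{\gamma h}4|v'|^2+\varepsilon^2\gamma h|u'|^2.
\end{align*}
By \eqref{hyp}, $|v'|^2\ge\frac12|v|^2-\delta E$ and $|u'|^2\le2V/\alpha+2\delta E$. Hence
\[
A\le A_0-h\Big[\big(\tfrac\gamma8-\varepsilon\big)|v|^2
+\big(\tfrac{\varepsilon\beta}9-\tfrac{2\gamma\varepsilon^2}\alpha\big)V
-C\delta E-2\varepsilon\beta_0\Big].
\]
Take $\varepsilon$ so small that both coefficients in parentheses are positive, and then take
$\delta$ small. As in \eqref{equiv}, $A_0$ is comparable to $E$ and $A\ge\frac18$. Thus
$A\le(1-ch)A_0+Ch$, and convexity gives $A^k\le(1-ch)A_0^k+Ch$. Now use \eqref{binom} with
$y=e^{-\gamma h}v'+\varepsilon u'$, and absorb $ChA^{k-1}$ by Young's inequality. \qed

\section{Sharp long-time error of the SSAV scheme}\label{sec:ssav}

In this section constants may depend on $x_0$. The central quantity is the defect
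$d_n:=r(u_n)-\rho_n$. By \eqref{ssav},
\begin{equation}\label{bregman}
d_0=0,\qquad d_{n+1}-d_n=r(u_{n+1})-r(u_n)-\la\nabla r(u_n),u_{n+1}-u_n\ra.
\end{equation}
That such defects are driven by squared increments is familiar for SAV methods; see
\cite{Met}. We show that here they accumulate at a definite rate.

\subsection{Drift of the auxiliary variable}

Put $\Xi_n:=1+\cH_n$. By \eqref{energy}, the quantities
$|v_n^\vartriangle|$, $|u_{n+1}|$ and $|\rho_{n+1}|$ are at most $C\Xi_n^{1/2}$. So
\eqref{ssav} and \eqref{bregman} give, for a fixed integer $K_0$,
\begin{equation}\label{onestep}
\begin{gathered}
|v_n^\vartriangle-v_n|+|u_{n+1}-u_n|+|\rho_{n+1}-\rho_n|\le Ch\,\Xi_n^{K_0},\qquad
|d_{n+1}-d_n|\le Ch^2\Xi_n^{K_0},\\
v_n^\vartriangle=v_n-h\nabla U(u_n)+2hd_n\nabla r(u_n)+\mathcal O(h^2\Xi_n^{K_0}),\qquad
u_{n+1}=u_n+hv_n+\mathcal O(h^2\Xi_n^{K_0}),\\
d_{n+1}-d_n=h^2\psi(Y_n)+\mathcal O(h^3\Xi_n^{K_0}),\qquad
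\psi(v,u):=\tfrac12D^2r(u)(v,v).
\end{gathered}
\end{equation}
Also $H(Y_n)+|d_n|\le C\Xi_n^K$. By \eqref{energy} and \eqref{binom},
$\E[\Xi_{n+1}^k\mid\cF_n]\le\Xi_n^k+Ch\,\Xi_n^{k-1}$. Induction on $k$ recovers the bound
of \cite[Proposition 5.1]{DJW},
\begin{equation}\label{crude}
\E\,\Xi_n^k\le C(1+t_n)^k.
\end{equation}
The growth in \eqref{crude} is in fact absent up to times of order $1/h$.

\begin{lemma}\label{lem:mom}
There is $s_0>0$ such that, for all $p\ge1$, $h\in(0,1]$ and $ht_n\le s_0$,
\[
\|\Xi_n\|_p\le C,\qquad\|d_n\|_p\le Ch(1+t_n).
\]
\end{lemma}
\noindent\textbf{Proof:}
It suffices to treat $h\le h_0$ with $h_0$ small, because otherwise $t_n\le s_0/h_0$ and
\eqref{crude} applies. Set $d_*=\beta/8$, $a=1/(4K_0)$ and
\[
\sigma:=\inf\{n:|d_n|>d_*\ \text{or}\ \cH_n>h^{-a}\},\qquad
\Theta_n:=\cH_n+\varepsilon\la u_n,v_n\ra.
\]

\emph{Step 1: moments before $\sigma$.}
Let $n<\sigma$ and $V=\alpha|u_n|^2+\rho_n^2$. Then $\theta_n=d_n/r(u_n)$ satisfies
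$|\theta_n|\le d_*$. Moreover $V\le\frac94U(u_n)$, and $\rho_n,\rho_{n+1}\ge\frac12$ for small
$h$. By \eqref{diss},
\begin{align*}
\la u_n,\nabla U(u_n)-2d_n\nabla r(u_n)\ra
&=(1-\theta_n)\la u_n,\nabla U(u_n)\ra+2\alpha\theta_n|u_n|^2\\
&\ge\big(\tfrac\beta2-2d_*\big)U(u_n)-2\beta_0\ge\tfrac\beta9V-2\beta_0.
\end{align*}
Since $h\Xi_n^{2K_0}\le Ch^{1/2}$, this inequality, \eqref{energy} and \eqref{onestep} imply
\eqref{hyp} for small $h$, with $(v',u')=(v_n^\vartriangle,u_{n+1})$ and
$V'=\alpha|u_{n+1}|^2+\rho_{n+1}^2$. Lemma \ref{lem:lyap} gives, for every $k$,
\begin{equation}\label{stopdrift}
\E[\Theta_{n+1}^k\mid\cF_n]\le(1-ch)\Theta_n^k+Ch\qquad\text{on }\{n<\sigma\}.
\end{equation}
Multiplying by $\one_{\{n<\sigma\}}$ and iterating, we get
$\sup_n\E[\Xi_n^k\one_{\{n\le\sigma\}}]\le C$. Furthermore,
\begin{equation}\label{dsum}
|d_{n\wedge\sigma}|\le Ch^2\sum_{j<n}\one_{\{j<\sigma\}}\Theta_j^{K_0},
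\qquad\text{so}\qquad\|d_{n\wedge\sigma}\|_p\le Cht_n.
\end{equation}

\emph{Step 2: $\sigma$ is large.}
Summing \eqref{stopdrift} with $k=K_0$ gives
\begin{gather*}
ch\sum_{j<N}\one_{\{j<\sigma\}}\Theta_j^{K_0}\le\Theta_0^{K_0}+Ct_N+\mathcal M_N,\\
\mathcal M_N=\sum_{j<N}\one_{\{j<\sigma\}}
\big(\Theta_{j+1}^{K_0}-\E[\Theta_{j+1}^{K_0}\mid\cF_j]\big).
\end{gather*}
Here $\Theta_{j+1}^{K_0}$ is a polynomial in $\zeta_{j+1}$ with $\cF_j$-measurable
coefficients bounded by $C\Xi_j^{K_0}$. By Step 1 the martingale increments have $L^p$ norm
at most $C\sqrt h$, so $\|\mathcal M_N\|_p\le C\sqrt{t_N}$ by Burkholder's inequality. By
\eqref{dsum},
\[
\max_{n\le N}|d_{n\wedge\sigma}|\le C_*h(1+t_N+|\mathcal M_N|),
\]
where $C_*$ does not depend on $p$. Choose $h_0,s_0$ with $C_*(h_0+s_0)\le d_*/2$. For
$ht_N\le s_0$ we have $N\le s_0h^{-2}$, and Markov's inequality gives, for all $p$ and $k$,
\[
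\PP(\sigma\le N)\le C(h\sqrt{t_N})^p+C(N+1)h^{ak}\le Ch^{p/2}+Ch^{ak-2}.
\]
This is smaller than any power of $h$. By \eqref{crude} and the Cauchy--Schwarz inequality,
so is $\E[\Xi_N^k\one_{\{\sigma\le N\}}]$ for each $k$. Combining this with Step 1 proves the
lemma. \qed

\medskip
Define $\cR g:=2\la\nabla r,\nabla_vg\ra$ and $\omega:=\mu(\psi)$.

\begin{lemma}\label{lem:local}
For $g\in\Cp^2$ and all $n$,
\[
\big|\E[g(Y_{n+1})\mid\cF_n]-P_hg(Y_n)-hd_n\cR g(Y_n)\big|
\le C\|g\|_{2,k}\,\Xi_n^K\big(h^2+h^{3/2}|d_n|\big).
\]
\end{lemma}
\noindent\textbf{Proof:}
Condition on $\cF_n$. Let $X$ be the value at $t_{n+1}$ of the solution of \eqref{sde}
started from $Y_n$ at $t_n$. Variation of constants and \eqref{onestep} give
\[
Y_{n+1}-X=\Big(2hd_n\nabla r(u_n),\ -\int_{t_n}^{t_{n+1}}\Gamma(W_s-W_{t_n})\,\dd s\Big)
+\mathcal O(h^2\Xi_n^K)
\]
in every conditional $L^p$. In the same sense,
$|Y_{n+1}-Y_n|+|X-Y_n|=\mathcal O(h^{1/2}\Xi_n^K)$. Taylor's formula and H\"older's
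inequality now give
\[
g(Y_{n+1})-g(X)=\la\nabla g(Y_n),Y_{n+1}-X\ra
+\mathcal O\big(\|g\|_{2,k}\Xi_n^Kh^{1/2}(h|d_n|+h^{3/2})\big).
\]
Take expectations. The Brownian integral has mean zero. \qed

\begin{lemma}\label{lem:defect}
For $ht_n\le s_0$ one has $\|d_n-\omega ht_n\|_2\le C(h\sqrt{1+t_n}+h^2t_n^2)$.
\end{lemma}
\noindent\textbf{Proof:}
We use a Poisson equation, as in \cite{MST}. Let $\phi=h\sum_{j\ge0}(P_{t_j}\psi-\omega)$.
By \eqref{decay}, $\|\phi\|_{2,K}\le C$, and $\phi-P_h\phi=h(\psi-\omega)$. Therefore
\begin{align*}
h\sum_{j<n}(\psi(Y_j)-\omega)=\phi(Y_0)-\phi(Y_n)
&+\sum_{j<n}\big(\phi(Y_{j+1})-\E[\phi(Y_{j+1})\mid\cF_j]\big)\\
&+\sum_{j<n}\big(\E[\phi(Y_{j+1})\mid\cF_j]-P_h\phi(Y_j)\big).
\end{align*}
By Lemma \ref{lem:mom}, the boundary terms are bounded in $L^2$. The first sum is a
martingale with increments of $L^2$ norm at most $C\sqrt h$. By Lemmas \ref{lem:mom} and
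\ref{lem:local}, each term of the second sum has $L^2$ norm at most $Ch^2(1+t_n)$. So the
left side has $L^2$ norm at most $C(\sqrt{1+t_n}+ht_n^2)$. By \eqref{onestep},
$d_n-\omega ht_n$ equals $h$ times the left side, up to an $L^2$ error
$Ch^2t_n\le Ch$. \qed

\subsection{The weak error}

\begin{theorem}[Long-time error of the SSAV scheme]\label{thm:ssav}
Let Assumption \ref{ass} hold, and let $h\in(0,1]$ and $ht_N\le s_0$.
\begin{itemize}
\item[(i)] For $\varphi\in\Cp^2$,
\begin{equation}\label{upper}
|\E\varphi(Y_N)-\mu(\varphi)|\le C\|\varphi\|_{2,k}\big(e^{-\lambda t_N}+(1+t_N)h\big).
\end{equation}
If $\varphi$ is also bounded, this holds for all $N$, with $C$ depending on $\varphi$.
\item[(ii)] For $\varphi\in\Cp^3$ and $\chi(\varphi):=\int_0^\infty\mu(\cR P_s\varphi)\,\dd s$,
\[
\big|\E\varphi(Y_N)-\mu(\varphi)-\omega\chi(\varphi)\,ht_N\big|
\le C\|\varphi\|_{3,k}\big(e^{-\lambda t_N}+h\sqrt{1+t_N}+h^2t_N^2\big).
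\]
\item[(iii)] In the equilibrium case,
$\omega\chi(\varphi)=\mu(\Delta r)\operatorname{Cov}_\mu(r,\varphi)$.
\end{itemize}
\end{theorem}
\noindent\textbf{Proof:}
Normalize the norm of $\varphi$ to one and put $g_j=P_{t_j}\varphi-\mu(\varphi)$. We have the
telescoping identity
\[
\E\varphi(Y_N)-P_{t_N}\varphi(x_0)
=\sum_{n<N}\E\big[g_{N-n-1}(Y_{n+1})-P_hg_{N-n-1}(Y_n)\big].
\]
Apply \eqref{decay} and Lemmas \ref{lem:mom} and \ref{lem:local}. Since
$h^{3/2}(1+t_N)\le Ch\sqrt{1+t_N}$, we obtain
\begin{equation}\label{star}
\E\varphi(Y_N)-\mu(\varphi)=h\sum_{n<N}\E\big[d_n\cR g_{N-n-1}(Y_n)\big]
+\mathcal O\big(e^{-\lambda t_N}+h\sqrt{1+t_N}\big).
\end{equation}
Moreover $\|\cR g_{N-n-1}(Y_n)\|_2\le Ce^{-\lambda(t_N-t_n)}$ and $\|d_n\|_2\le Ch(1+t_N)$.
This proves \eqref{upper}. For bounded $\varphi$ and $ht_N>s_0$ the estimate is trivial.

For (ii), Lemma \ref{lem:defect} gives
\[
\|d_n-\omega ht_N\|_2\le C\big(h\sqrt{1+t_N}+h^2t_N^2+h(t_N-t_n)\big).
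\]
So $d_n$ may be replaced by $\omega ht_N$ in \eqref{star} at an admissible cost. Since
$\|\cR g_j\|_{2,K}\le Ce^{-\lambda t_j}$, part (i) applied to $\cR g_j$ yields
\[
h\sum_{n<N}\E\,\cR g_{N-n-1}(Y_n)=h\sum_{j<N}\mu(\cR g_j)
+\mathcal O\big(t_Ne^{-\lambda t_N}+h(1+t_N)\big).
\]
The function $s\mapsto\mu(\cR P_s\varphi)$ and its derivative $\mu(\cR P_s\cL\varphi)$ decay
exponentially by \eqref{decay}. The Riemann sum is therefore
$\chi(\varphi)+\mathcal O(h+e^{-\lambda t_N})$. After multiplication by $ht_N$, all these
remainders are $\mathcal O(h+h^2t_N^2)$. This proves (ii).

In the equilibrium case, $v\sim\mathbf N(0,\vartheta I)$ is independent of $u$ under $\mu$, so
$\omega=\frac\vartheta2\mu(\Delta r)$. In $L^2(\mu)$ the operator $\mathcal A$ is
antisymmetric and $\mathcal B$ is symmetric. Also $\mathcal Ar=\la v,\nabla r\ra$ and
$\mathcal Br=0$. Gaussian integration by parts gives
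\[
\mu(\cR g)=\tfrac2\vartheta\,\mu(g\la v,\nabla r\ra)=-\tfrac2\vartheta\,\mu(r\cL g).
\]
Take $g=P_s\varphi-\mu(\varphi)$ and integrate in $s$. This gives
$\chi(\varphi)=\frac2\vartheta\operatorname{Cov}_\mu(r,\varphi)$. \qed

\subsection{Optimality}

\begin{corollary}\label{cor:sharp}
In the equilibrium case suppose that $\mu(\Delta r)\ne0$. Then there are
$\varphi\in C_c^\infty$ and $c,L,s_1>0$ such that, for all small $h$,
\[
|\E\varphi(Y_N)-\mu(\varphi)|\ge c\,ht_N
\qquad\text{whenever}\quad L\log(1/h)\le t_N\le s_1/h.
\]
In particular, \eqref{old} fails for every $l<1$, and
$\liminf_{h\to0}\sup_N|\E\varphi(Y_N)-\mu(\varphi)|>0$. For every potential satisfying
Assumption \ref{ass}, one has $\mu(\Delta r)>0$ for all sufficiently small $\alpha$.
\end{corollary}
\noindent\textbf{Proof:}
The function $r$ is not constant, so $\operatorname{Cov}_\mu(r,\varphi)\ne0$ for some
$\varphi\in C_c^\infty$. Take $L=1/\lambda$ and $s_1$ small. In the stated range, the
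remainder in Theorem \ref{thm:ssav}(ii) is then at most half of the leading term. The two
consequences follow by choosing $t_N$ close to $s_1/h$. Finally, integration by parts and
dominated convergence give
\[
\mu(\Delta r)=\frac1{2\vartheta}\,
\mu\Big(\frac{|\nabla U|^2-2\alpha\la u,\nabla U\ra}{r}\Big)
\ \longrightarrow\ \frac1{2\vartheta}\,\mu\Big(\frac{|\nabla U|^2}{\sqrt U}\Big)>0
\qquad(\alpha\to0).
\]
This completes the proof. \qed

\begin{proposition}\label{prop:escape}
Fix any $h\in(0,1]$.
\begin{itemize}
\item[(i)] If $r$ is strictly convex, the chain $(v_n,u_n,\rho_n)$ has no invariant
probability measure.
\item[(ii)] If $m\ge2$ and $U(u)=\alpha|u|^2+(1+|u|^2)^2$, then
$\liminf_{N\to\infty}\E|u_N|^2/t_N>0$. Hence, for $\varphi=|u|^4$, the bound \eqref{upper}
does not extend to all $N$.
\end{itemize}
\end{proposition}
\noindent\textbf{Proof:}
For $n\ge1$ and given $\cF_{n-1}$, the variables $u_n,\rho_n$ are known and $v_n$ is Gaussian
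with covariance $\Sigma_h$. By \eqref{solve}, $u_{n+1}\ne u_n$ almost surely. In case (i),
\eqref{bregman} then gives $d_{n+1}>d_n$ almost surely, whatever the initial law. This is
incompatible with stationarity.

In case (ii), $r=1+|u|^2$ and $d_{n+1}-d_n=|u_{n+1}-u_n|^2$. Let $\Pi$ be the orthogonal
projection onto $u_n^\perp$. Since $Q_n=2u_n$, equation \eqref{solve} gives
$\Pi(u_{n+1}-u_n)=2h(2+\alpha h^2)^{-1}\Pi v_n$. So $\E d_N\ge c_h(N-1)$ for some $c_h>0$. By
\eqref{crude},
\[
\E|u_N|^2=\E d_N+\E\rho_N-1\ge c_h(N-1)-C\sqrt{1+t_N}.
\]
By Jensen's inequality, $\E|u_N|^4$ grows at least like $t_N^2$. \qed

\medskip
Part (i) covers even the standard Gaussian target $\Phi=|u|^2/2$ when $\alpha<\kappa/2$.

\section{Approximations of invariant measures by the adjusted scheme}\label{sec:inv}

It is convenient to work with $\sT_h:=\sD_h\sV_h\sO_h$, since
\begin{equation}\label{cyclic}
\sQ_h^n=\sO_{h/2}\,\sT_h^{\,n-1}\,\sD_h\sV_h\sO_{h/2},\qquad n\ge1.
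\end{equation}
Direct computation from \eqref{verlet} gives the two identities
\begin{align}
H(\Psi_hx)-H(x)&=U(u')-U(u)-\tfrac12\la\nabla U(u)+\nabla U(u'),u'-u\ra\notag\\
&\quad+\tfrac{h^2}8\big(|\nabla U(u')|^2-|\nabla U(u)|^2\big),\label{dH}\\
\la u',v'\ra-\la u,v\ra&=h|w|^2
-\tfrac h2\big(\la u,\nabla U(u)\ra+\la u',\nabla U(u')\ra\big).\label{virial}
\end{align}
The first line of \eqref{dH} is the error of the trapezoidal rule. Hence
\begin{equation}\label{dHglobal}
|H(\Psi_hx)-H(x)|\le Ch^3H(x)^K\qquad\text{for all }x.
\end{equation}

\subsection{Uniform drift and minorization}

\begin{proposition}\label{prop:drift}
For $k\in\mathbb N$, $h\in(0,1]$ and $n\ge0$, we have
$\sQ_h^nH^k\le C(e^{-ct_n}H^k+1)$.
\end{proposition}
\noindent\textbf{Proof:}
\emph{Step 1: the substeps.}
Use \eqref{binom} and the inequality
$e^{-y/\vartheta}((H+y)^k-H^k)\le CH^{k-1}$ for $y\ge0$. They give
\begin{equation}\label{OV}
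\sO_sH^k\le H^k+CH^{k-1}\quad(s\le1),\qquad\sV_hH^k\le H^k+CH^{k-1}.
\end{equation}
By \eqref{diss}, $\la x,\nabla H\ra\ge\beta H-\beta_0$. So
$s\mapsto s^{-\beta}(H(sx)-\beta_0/\beta)$ is nondecreasing, and there are $\theta<1$ and $L$
with
\begin{equation}\label{radial}
H(x/2)\le\theta\,(H(x)\vee L)\qquad\text{for all }x.
\end{equation}
Enlarge $L$ so that $e^{(1-\theta)L/\vartheta}\ge4^m$. If $H(x)>R_h\vee L$, a proposal
$s=\frac12$ is then always accepted. If $H(2x)\ge L$, a proposal $s=2$ is accepted with
probability at most
\begin{equation}\label{up}
4^m\exp\big(-(1-\theta)H(2x)/\vartheta\big).
\end{equation}
Accepted proposals $s=2$ thus contribute at most a constant to $\sD_hH^k$. We conclude that
\begin{equation}\label{Dbound}
\sD_hH^k\le H^k+C\ \text{ everywhere},\qquad
\sD_hH^k\le\tfrac{2+\theta}3H^k+C\ \text{ on }\{H>R_h\vee L\}.
\end{equation}

\emph{Step 2: high energy.}
By \eqref{OV} and \eqref{Dbound}, there is $L_k\ge L$ such that
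$\sT_hH^k\le\frac{3+\theta}4H^k$ on $\{H>R_h\vee L_k\}$. Choose $\varepsilon$, depending on
$k$, so small that Lemma \ref{lem:lyap} applies and
\[
\theta':=\frac{3+\theta}4
\Big(\frac{\sqrt{2\alpha}+\varepsilon}{\sqrt{2\alpha}-\varepsilon}\Big)^k<1.
\]
By \eqref{equiv}, $\sT_h\Theta^k\le\theta'\Theta^k\le(1-(1-\theta')h)\Theta^k$ on that set.

\emph{Step 3: low energy and small $h$.}
Let $h\le h_k$, with $h_k$ so small that $R_h\ge L_k$, and let $H=H(x)\le R_h$. By
\eqref{radial}, the move to $x/2$ is switched off. The move to $2x$ requires $H(2x)>R_h$. By
\eqref{OV} and \eqref{up} it contributes at most $CR_h^{-q}\le Ch$ to $\sT_h\Theta^k(x)$.
Thus
\[
\sT_h\Theta^k(x)\le\sV_h\sO_h\Theta^k(x)+Ch.
\]
We have $hH^q\le C$, $H\le Ch^{-1/2}$ and $|\nabla U(u)|\le CH^{q/2}$. It follows that
\[
|w-v|\le Ch^{1/2},\qquad|u'-u|\le ChH^{1/2}\le Ch^{3/4}.
\]
So the first three derivatives of $U$ are at most $CH^{q/2}$ on the segment $[u,u']$, and
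$|v'-v|\le Ch^{1/2}$. Since $q\ge2$, the identities \eqref{dH} and \eqref{virial} give
\begin{gather*}
|H(\Psi_hx)-H|\le Ch^3\big(H^{(q+3)/2}+H^{q+1/2}\big)\le Ch^2H^{1/2}\le Ch^{7/4},\\
\la u',v'\ra-\la u,v\ra\le h\big(|v|^2-\tfrac\beta2U(u)+\beta_0+Ch^{1/2}H\big).
\end{gather*}
After decreasing $h_k$, \eqref{hyp} holds with $V=U(u)$ and $V'=U(u')$. Hence
$\sO_h\Theta^k(\Psi_hx)\le(1-ch)\Theta^k(x)+Ch$. A rejection has probability at most
$Ch^{7/4}$, and $\sO_h\Theta^k(Sx)\le C\Theta^k(x)$. Decreasing $h_k$ once more, we obtain
\begin{equation}\label{Tdrift}
\sT_h\Theta^k\le(1-ch)\Theta^k+Ch.
\end{equation}

\emph{Step 4: conclusion.}
Steps 2 and 3 prove \eqref{Tdrift} on $\R^{2m}$ for $h\le h_k$. For $h>h_k$, the set not
covered by Step 2 lies in $\{H\le R_{h_k}\}$. There $\sT_h\Theta^k\le C\le Ch/h_k$, so
\eqref{Tdrift} holds again. Iterate it and use \eqref{equiv}, \eqref{cyclic}, \eqref{OV} and
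\eqref{Dbound}. \qed

\medskip
For the minorization we compare the scheme with a Gaussian chain. This strategy is used for
unadjusted schemes in \cite{DEMS}.

\begin{proposition}\label{prop:minor}
For every $R>0$ there is $\epsilon_R>0$ with the following property. For each $h\in(0,1]$
there is a probability measure $\nu$ such that
$\sQ_h^{\lceil1/h\rceil}(x,\cdot)\ge\epsilon_R\nu$ for all $|x|\le R$.
\end{proposition}
\noindent\textbf{Proof:}
Constants in this proof may depend on $R$.

\emph{Small $h$.}
Let $h\le\frac14$ and $J=\lceil1/h\rceil-1$, so that $\frac12\le t_{J-1}<t_J\le1$. With
probability at least $\frac12$, the step $\sO_{h/2}$ maps the ball of radius $R$ into a fixed
larger ball. By \eqref{cyclic}, it suffices to minorize $\sT_h^J(x,\cdot)$ for $x$ in a ball.

Consider a path $x_j=(v_j,u_j)$ of $\sT_h$ without dilations or rejections. With
$e_h=e^{-\gamma h}$ and $w_j=v_j-\frac h2\nabla U(u_j)$, it satisfies
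\begin{equation}\label{path}
u_{j+1}=u_j+hw_j,\qquad w_{j+1}=e_hw_j-\tfrac h2(1+e_h)\nabla U(u_{j+1})+\zeta_{j+1}.
\end{equation}
Let $\hat\zeta_1,\dots,\hat\zeta_J$ be independent with law $\mathbf N(0,\Sigma_h)$, and define
\[
\hat u_0=\hat w_0=0,\qquad\hat u_{j+1}=\hat u_j+h\hat w_j,\qquad
\hat w_{j+1}=e_h\hat w_j+\hat\zeta_{j+1}.
\]
By Kolmogorov's inequality, the event
$A=\{\max_{j\le J}|\hat\zeta_1+\dots+\hat\zeta_j|\le L_0\}$ has probability at least
$\frac12$ for some $L_0$ independent of $h$. On $A$, summation by parts gives
$|\hat w_j|\le2L_0$, and hence $|\hat u_j|\le2L_0$.

Let $\eta(t)=(t_J-t)(t_{J+1}-t)\ell(t)$, where $\ell$ is the affine function for which
$\eta(0)=u_0$ and $\eta(h)=u_0+hw_0$. Thus $\ell(0)=u_0/(t_Jt_{J+1})$ and
$\ell(h)=(u_0+hw_0)/(t_{J-1}t_J)$, so the cubic $\eta$ has bounded coefficients. Put
$z_j=(\eta(t_{j+1})-\eta(t_j))/h$. Then
\[
u_j=\hat u_j+\eta(t_j),\qquad w_j=\hat w_j+z_j
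\]
is the solution of \eqref{path} started from $x$ and driven by
\[
\zeta_{j+1}=\hat\zeta_{j+1}+s_j,\qquad
s_j=z_{j+1}-e_hz_j+\tfrac h2(1+e_h)\nabla U(u_{j+1}).
\]
Its endpoint is $\hat x_J=(\hat w_J+\frac h2\nabla U(\hat u_J),\hat u_J)$, which does not
depend on $x$. Each $s_j$ depends only on $\hat\zeta_1,\dots,\hat\zeta_j$. So
$\hat\zeta\mapsto\zeta$ is a triangular bijection with Jacobian one.

On $A$ the path stays in a fixed ball, $|s_j|\le Ch$ and $|s_{j+1}-s_j|\le Ch^2$. Also
$\|\Sigma_h^{-1}\|\le C/h$. Summing by parts in the first sum below, we see that on $A$ the
ratio of the Gaussian densities at $\zeta$ and at $\hat\zeta$ satisfies
\[
\exp\Big(-\sum_{j<J}\la\Sigma_h^{-1}s_j,\hat\zeta_{j+1}\ra
-\frac12\sum_{j<J}\la\Sigma_h^{-1}s_j,s_j\ra\Big)\ge e^{-C}.
\]
For $h\le h_R$ with $h_R$ small, all dilations are switched off along this path, because
$R_h\to\infty$. By \eqref{dHglobal}, all $J$ Verlet proposals are accepted with probability
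at least $(1-Ch^3)^J\ge\frac12$. Changing variables from $\zeta$ to $\hat\zeta$, we obtain
\[
\sT_h^J(x,\cdot)\ge\tfrac12e^{-C}\,\PP(A\cap\{\hat x_J\in\cdot\,\}).
\]
The measure on the right is independent of $x$ and has mass at least $\frac14e^{-C}$.

\emph{The range $h_R\le h\le1$.}
In one step of $\sQ_h$, keep only the event that $s=1$ is drawn and the Verlet proposal is
accepted. The first Gaussian variable determines the new position through an invertible
affine map. Given that position, the second one gives the new velocity a nondegenerate
Gaussian law. This part of $\sQ_h(x,\dd y)$ therefore has a density that is positive and
jointly continuous in $(h,x,y)$. It is bounded below for $h\in[h_R,1]$, $|x|\le R$ and
$|y|\le1$. Applying the remaining $\lceil1/h\rceil-1$ steps to this minorization finishes the
proof. \qed

\subsection{Weak convergence and approximation of the invariant measure}

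\begin{lemma}\label{lem:cons}
For $k\in\mathbb N$ and $h\in(0,1]$,
\begin{equation}\label{cons}
|\sQ_hf-P_hf|\le Ch^3\|f\|_{6,k}H^K,\qquad
|\mu(\sQ_hf)-\mu(f)|\le Ch^3\|f\|_{0,k}.
\end{equation}
\end{lemma}
\noindent\textbf{Proof:}
Let $\bar\sQ_h$ be the unadjusted kernel, given by
$\bar\sQ_hf=\sO_{h/2}((\sO_{h/2}f)\circ\Psi_h)$. By \eqref{dHglobal}, a rejection at $x$ has
probability at most $Ch^3H(x)^K$. A dilation at $x$ has probability at most
\[
R_h^{-3q}\max\{H(x/2),H(x),H(2x)\}^{3q}\le Ch^3H(x)^K.
\]
All substeps preserve polynomial growth, so
\begin{equation}\label{adj}
|\sQ_hf-\bar\sQ_hf|\le Ch^3\|f\|_{0,k}H^K.
\end{equation}
By the It\^o and Taylor formulas, the operators $P_h$, $\sO_h$ and
$f\mapsto f\circ\Psi_h$ have expansions $I+h\mathcal G+\frac{h^2}2\mathcal G^2$, with
$\mathcal G=\cL$, $\mathcal B$ and $\mathcal A$ respectively. Truncating after order $j\le2$
leaves a remainder of at most $Ch^{j+1}\|f\|_{2j+2,k}H^K$. In the symmetric product
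$\bar\sQ_h$, the terms of order at most two add up to $I+h\cL+\frac{h^2}2\cL^2$. Hence
\begin{equation}\label{strang}
|\bar\sQ_hf-P_hf|\le Ch^3\|f\|_{6,k}H^K.
\end{equation}
Together with \eqref{adj}, this proves the first estimate.

For the second, let $\pi_h$ be the density of $\mu\bar\sQ_h$, so that $\pi_0=\pi$. The step
$\sO_s$ acts on the Fourier transform of a density $g$ by
\[
\hat g(y,z)\mapsto\hat g(e^{-\gamma s}y,z)\,e^{-\la y,\Sigma_sy\ra/2}.
\]
The Verlet map acts by $g\mapsto g\circ\Psi_{-h}$. The maps $\Psi_{\pm h}$ and all their
derivatives in $(h,x)$ grow polynomially, uniformly for $h\in[0,1]$. In particular
$1+|x|\le C(1+|\Psi_{-h}x|)^K$. Both operations therefore send smooth curves in the Schwartz
space, parametrized by $h\in[0,1]$, to smooth curves in that space. By Proposition
\ref{prop:exact}, $h\mapsto\pi_h$ is such a curve. For $f\in C_c^\infty$, \eqref{strang}
gives
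\[
\int f(\pi_h-\pi)\,\dd x=\mu(\bar\sQ_hf-P_hf)=\mathcal O(h^3).
\]
So the first two derivatives of the curve vanish at $h=0$. Taylor's formula yields
$\int H^k|\pi_h-\pi|\,\dd x\le Ch^3$, and \eqref{adj} completes the proof. \qed

\begin{theorem}[Approximation of the invariant measure]\label{thm:main}
Let Assumption \ref{ass} hold and let $k\in\mathbb N$. There are $C,K,\lambda>0$ such that the
scheme \eqref{scheme} has the following properties for all $h\in(0,1]$, $N\ge0$ and
$Z_0=x\in\R^{2m}$.
\begin{itemize}
\item[(i)] It has a unique invariant probability measure $\mu_h$. For measurable $\varphi$
with $|\varphi|\le H^k$,
\[
|\E\varphi(Z_N)-\mu_h(\varphi)|\le CH(x)^ke^{-\lambda t_N}.
\]
\item[(ii)] In the equilibrium case, $\mu_h=\mu$. For every invertible $\Gamma$,
\[
\sup_{|\varphi|\le H^k}|\mu_h(\varphi)-\mu(\varphi)|\le Ch^2.
\]
\item[(iii)] For $\varphi\in\Cp^6$,
\[
|\E\varphi(Z_N)-\E\varphi(X^x(t_N))|\le C\|\varphi\|_{6,k}H(x)^Kh^2.
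\]
\end{itemize}
\end{theorem}
\noindent\textbf{Proof:}
Propositions \ref{prop:drift} and \ref{prop:minor} verify the hypotheses of Lemma
\ref{lem:harris} with constants independent of $h$. This proves (i). In the equilibrium case,
Proposition \ref{prop:gibbs} and uniqueness give $\mu_h=\mu$.

For general $\Gamma$ we combine ergodicity with the one-step defect of invariance, as in
\cite{BO}. Put $f_n=\sQ_h^n\varphi-\mu_h(\varphi)$. By (i),
$\|f_n\|_{0,k}\le Ce^{-\lambda t_n}$. The second estimate in \eqref{cons} gives
\[
|\mu(\varphi)-\mu_h(\varphi)|=\Big|\sum_{n\ge0}\mu(f_n-\sQ_hf_n)\Big|
\le Ch^3\sum_{n\ge0}e^{-\lambda t_n}\le Ch^2.
\]

For (iii), let $g_j=P_{t_j}\varphi-\mu(\varphi)$. By \eqref{decay}, the first estimate in
\eqref{cons} and Proposition \ref{prop:drift},
\begin{align*}
|\E\varphi(Z_N)-P_{t_N}\varphi(x)|
&=\Big|\sum_{n<N}\E\big[(\sQ_h-P_h)g_{N-n-1}(Z_n)\big]\Big|\\
&\le C\|\varphi\|_{6,k}H(x)^Kh^3\sum_{j\ge0}e^{-\lambda t_j}.
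\end{align*}
The last sum is at most $C/h$. \qed

\subsection{Computational costs}

Consider the number of steps that guarantees an error at most $\epsilon$ between the
expectation of $\varphi$ under a scheme and $\mu(\varphi)$. In every case one takes
$t_N=\mathcal O(\log\frac1\epsilon)$. For the SSAV scheme, Theorem \ref{thm:ssav} allows $h$
of order $\epsilon/\log\frac1\epsilon$. For the adjusted scheme in the equilibrium case, $h$
need not depend on $\epsilon$ at all.

\begin{center}
\begin{tabular}{lll}
\hline
Scheme & Test functions & Number of steps\\
\hline
SSAV, bound of \cite{DJW} & $\Cp^2$ & $\mathcal O(\epsilon^{-1}\log^{1+l}(1/\epsilon))$\\
SSAV, Theorem \ref{thm:ssav} & $\Cp^2$ & $\mathcal O(\epsilon^{-1}\log^2(1/\epsilon))$\\
Dissipative SAV \cite{Jin} & smooth & $\mathcal O(\epsilon^{-1}\log(1/\epsilon))$\\
Mollified potential \cite{CCHT} & smooth & $\mathcal O(\epsilon^{-1/2}\log(1/\epsilon))$\\
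\eqref{scheme}, equilibrium case & measurable & $\mathcal O(\log(1/\epsilon))$\\
\eqref{scheme}, general $\Gamma$ & measurable & $\mathcal O(\epsilon^{-1/2}\log(1/\epsilon))$\\
\hline
\end{tabular}
\end{center}

\begin{remark}
The table compares the dependence on $\epsilon$ only. We have not tracked how the constants
depend on the dimension or the potential. Out of equilibrium we bound the bias by $Ch^2$ but
do not remove it. Unlike the methods of \cite{CCHT}, the scheme \eqref{scheme} is not
conformal symplectic, because of the rejections and dilations.
\end{remark}

\end{document}
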